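\documentclass[prd,aps,nofootinbib,10pt]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\tr}{{\rm tr}\,}

\begin{document}
\title{Exact Separation of S-wave Contributions in Semileptonic $B$ Decays
with Higher Partial Waves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The $K\pi$ S-wave is a background of about $10\%$ in $B\to K^*(892)l^+l^-$.
Existing determinations rely on a model of the line shapes or on the absence of
waves beyond the P-wave, and it has been concluded that the S-wave fraction
cannot be extracted from the angular moments once a D-wave is present. We show
that it can be extracted, for any finite number of waves. A matrix harmonic mean
of the angular coefficients bounds the partial-wave density matrix from above.
At fixed $q^2$ and $m_{K\pi}$ it equals that matrix, except on an explicit set
of amplitudes of measure zero. For integrated data the same formula encloses the
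S-wave rate in an interval whose relative width is of second order in the bin
size. After an optimization over its free parameters, the upper end is the best
possible for any number of waves, and both ends are the best possible for S-, P-
and D-waves. No form factor, line shape, Wilson coefficient or assumption on
charm loops is needed. The results extend to the infinite tower of waves from
$B^*$ exchange and to $B_s\to K^+K^-l^+l^-$. When Watson's theorem applies, the
S--P phase difference also follows in closed form.
\end{abstract}
\maketitle

\section{Introduction}

Transitions $b\to sl^+l^-$ first occur at one loop in the standard model (SM),
so heavy new particles can compete with the known ones. The decay
$B\to K^*(892)l^+l^-$ is especially useful because of its rich angular
structure, which is now measured with high precision~\cite{LHCb25}. The detector
sees a $K\pi$ pair, however, and the P-wave has to be separated from the other
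partial waves before it is compared with theory.

The angular distribution for arbitrary $K\pi$ spin was given in
Ref.~\cite{LuWang}, and early estimates of the S-wave appeared in
Refs.~\cite{early}. D\"oring, Mei{\ss}ner and Wang~\cite{DMW} described it with
dispersive scalar form factors matched to chiral perturbation theory. They found
an S-wave fraction $F_S$ of about $10\%$ in $B\to K\pi l^+l^-$ and $5\%$ in
$B_s\to K^+K^-l^+l^-$, with a normalization taken from resonance saturation.
They also proposed a sideband subtraction of the S-wave and a measurement of its
phase through the kaon forward-backward asymmetry. The S-wave form factors have
since been constrained by light-cone sum rules~\cite{DKVV}. A fit with model
line shapes gave $F_S=0.101\pm0.017\pm0.009$ in the $K^*(892)$ window for
$1.1<q^2<6\,{\rm GeV}^2$~\cite{LHCb16}. If only S- and P-waves are present, line
shapes can be avoided. The observables and their relations are then completely
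known~\cite{HM,Alguero}, and the S-wave spectrum can be obtained by weighting
events~\cite{XBS}.

A D-wave changes the problem. Dey~\cite{Dey15,Dey16} expressed many amplitude
bilinears in terms of the 41 moments that were measured by LHCb in the
$K^*_{0,2}(1430)$ region~\cite{LHCb1430}. He found that the S-wave enters only in
a sum with the longitudinal P-wave, and concluded that $F_S$ cannot be extracted.
This obstacle affects the region $1000<m_{K\pi}<1835$~MeV, where the rate has
recently been measured~\cite{LHCb26}. It also affects the $K^*(892)$ window,
where higher waves are usually neglected. As shown below, a D-wave fraction of
$10^{-3}$ can shift a purely angular determination of $F_S$ by $0.02$.

In this work we remove the obstacle. The main result is
Eq.~(\ref{rhobar}), a closed formula that gives the rates and interferences of
all partial waves from the angular coefficients. It is generically exact at fixed
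kinematics, and it gives rigorous two-sided bounds for any bin. We also determine
exactly when discrete ambiguities occur, show that the bounds are optimal, and
control the effect of neglected waves.

Several ingredients come from other fields. The variational step is that of the
minimum-variance filter~\cite{Capon}, and a matrix average of the same form
occurs in the construction of balanced metrics~\cite{Donaldson}. Our rank
condition is that of a minimal polynomial basis~\cite{Forney}. Uniqueness under
conditions of this kind is familiar from spectral factorization and blind channel
identification~\cite{Youla,Moulines,Usevich}. To our knowledge, the resulting
exact separation of the partial waves and the optimal bounds on $F_S$ are new.

Sec.~\ref{sec:ang} writes the angular distribution in matrix form and explains
why linear moments fail. The formula and its properties are derived in
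Sec.~\ref{sec:main}. Sec.~\ref{sec:res} contains an example, the $B^*$ pole and
the S-wave phase. We summarize in Sec.~\ref{sec:con}. The explicit angular
coefficients and the lepton mass are treated in the Appendix.

\section{$B\to K\pi l^+l^-$ angular distributions}
\label{sec:ang}

We use the angles $\theta_K,\theta_l,\phi$ of Ref.~\cite{DMW} and write
$z=\cos\theta_K$ and $\xi=(q^2,m_{K\pi}^2)$. The leptons are taken to be massless
and to couple through vector and axial currents, at lowest order in QED. This
covers the SM with arbitrary non-local hadronic contributions, and arbitrary
complex coefficients $C_{7,9,10}^{(\prime)}$. With phase space absorbed in the
transversity amplitudes $A^\chi_\lambda(z;\xi)$, the distribution
is~\cite{LuWang,Dey15}
\begin{equation}
\frac{d^5\Gamma}{d^2\xi\,dz\,d\Omega_l}=\frac{3}{8\pi}\sum_{\chi=\pm}
\Big|A_0^\chi\sin\theta_l+A_\parallel^\chi(\cos\theta_l\cos\phi+i\chi\sin\phi)
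+A_\perp^\chi(\chi\cos\phi+i\cos\theta_l\sin\phi)\Big|^2 ,
\label{dist}
\end{equation}
where $\chi=+,-$ stands for the lepton chirality $L,R$. Conjugating the
$\chi=-$ term, we can write the sum as $\epsilon^\dagger\hat G\epsilon$, with
\begin{equation}
\hat G=\hat N^\dagger\hat N,\qquad
\hat N=\begin{pmatrix}A_0^L&A_\parallel^L&A_\perp^L\\
A_0^{R*}&A_\parallel^{R*}&-A_\perp^{R*}\end{pmatrix},\qquad
\epsilon=\begin{pmatrix}\sin\theta_l\\ \cos\theta_l\cos\phi+i\sin\phi\\
\cos\phi+i\cos\theta_l\sin\phi\end{pmatrix}.
\end{equation}
The columns of $\hat N$ are the two-component vectors of
Refs.~\cite{Egede,HM,Dey16}. Every entry of the Hermitian $3\times3$ matrix
$\hat G(z)$ is measurable, see the Appendix.

Suppose that waves of spin $j\le J$ contribute, with $J\geq1$. There are
$n=3J+1$ of them, labelled $(j0)$ for $j\ge0$ and $(j\!\parallel),(j\!\perp)$ for
$j\geq1$. The partial-wave expansion reads
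\begin{equation}
\hat N(z)=N(z)\,{\rm diag}\big(1,\sqrt{1-z^2},\sqrt{1-z^2}\big),\qquad
N(z)=M\,\Phi(z).
\end{equation}
The $2\times n$ matrix $M(\xi)$ contains the partial-wave amplitudes. Row
$(j\lambda)$ of the real $n\times3$ matrix $\Phi$ has one nonzero entry, in column
$\lambda$. For $\lambda=0$ and $\lambda=\,\parallel,\perp$ this entry is,
respectively,
\begin{equation}
p_j(z)=\sqrt{\frac{2j+1}{2}}\,P_j(z),\qquad
t_j(z)=\sqrt{\frac{2j+1}{2j(j+1)}}\,P_j'(z).
\end{equation}
As $x$ runs over the row vectors in $\mathbb C^n$, $x\Phi(z)$ runs once over all
triples of polynomials of degrees at most $(J,J-1,J-1)$.

A data sample is described by the positive semidefinite density matrix
$\rho=\int d^2\xi\,M^\dagger M$, summed over $B$ flavors if these are not
separated. At fixed kinematics $\rho=M^\dagger M$. After the square roots are
removed from $\hat G$, the angular distribution is equivalent to the matrix
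polynomial
\begin{equation}
G(z)=\Phi(z)^T\rho\,\Phi(z).
\label{G}
\end{equation}
Its coefficients are angular moments, so $G(z)$ is known for all real $z$. We call
any positive semidefinite $\rho$ that satisfies Eq.~(\ref{G}) \emph{compatible}
with the data. Each such $\rho$ is a sum of terms $M^\dagger M$ and therefore
describes a possible sample.

Let $e_j$ be the unit vector of the wave $(j0)$, and let
$\gamma_j=e_j^\dagger\rho\,e_j$ be its rate. We want $\Gamma_S=\gamma_0$ and
$F_S=\Gamma_S/\Gamma$. The total rate $\Gamma=\tr\rho$ and the longitudinal rate
$\Gamma_L=\sum_j\gamma_j=\int_{-1}^1G_{00}\,dz$ are linear in the data. So is
$\gamma_J$, which is fixed by the leading coefficient of $G_{00}$.

For $J=1$ this is sufficient. For $J=2$ the projection that would give
$\Gamma_S$ in the absence of D-waves becomes
\begin{equation}
\int_{-1}^1dz\,\Big[1-\frac52P_2(z)\Big]G_{00}(z)
=\Gamma_S+\frac27\gamma_2-\sqrt5\,{\rm Re}\,(e_0^\dagger\rho\,e_2).
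\label{naive}
\end{equation}
The last term can reach $\sqrt{5\Gamma_S\gamma_2}$. This is $0.022\,\Gamma$ for
$F_S=0.1$ and $\gamma_2=10^{-3}\Gamma$. No other linear combination of moments
works either. The amplitudes $A_0^L=(z-i)^2$ and $A_0^L=z^2+1$, with all others
zero, give the same distribution, but $\Gamma_S=8/9$ and $32/9$. This is a
Barrelet ambiguity~\cite{Barrelet}. A linear identity valid for generic
amplitudes would by continuity hold for both of them, which is impossible.

\section{S-wave Rate from the Angular Coefficients}
\label{sec:main}

\subsection{A bound on the density matrix}
\label{sec:bound}

Choose $K\ge J+1$ distinct real nodes $z_k$ and weights $\nu_k>0$ with
$\sum_k\nu_k=1$. With $\Phi_k=\Phi(z_k)$ and $G_k=G(z_k)$, define
\begin{equation}
\bar\rho=\lim_{\eta\to0^+}\Big[\sum_{k=1}^K\nu_k\,\Phi_k\,(G_k+\eta)^{-1}\,
\Phi_k^T\Big]^{-1}.
\label{rhobar}
\end{equation}
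This matrix depends only on the data. \emph{The limit exists, and
$\bar\rho-\rho$ is positive semidefinite for every compatible $\rho$.}

To see this, call a set of vectors $v_k\in\mathbb C^3$ \emph{admissible} for
$a\in\mathbb C^n$ if
\begin{equation}
\sum_k\nu_k\Phi_kv_k=a .
\label{adm}
\end{equation}
Admissible vectors exist for every $a$, because $x\Phi_k=0$ at $J+1$ nodes
implies $x=0$. Let $\bar\rho_\eta$ be the matrix in Eq.~(\ref{rhobar}) before the
limit is taken. Under the constraint (\ref{adm}), the sum
$\sum_k\nu_kv_k^\dagger(G_k+\eta)v_k$ is minimal at
$v_k=(G_k+\eta)^{-1}\Phi_k^T\bar\rho_\eta a$, where it equals
$a^\dagger\bar\rho_\eta a$. These minima decrease to the infimum at $\eta=0$.
Hence the limit exists and
\begin{equation}
a^\dagger\bar\rho\,a=\inf_{v\ {\rm admissible}}\ \sum_k\nu_k\,v_k^\dagger G_kv_k .
\label{var}
\end{equation}
For admissible vectors, Eq.~(\ref{G}) gives the identity
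\begin{equation}
\sum_k\nu_k\,v_k^\dagger G_kv_k=a^\dagger\rho\,a
+\sum_k\nu_k\,(\Phi_kv_k-a)^\dagger\rho\,(\Phi_kv_k-a).
\label{key}
\end{equation}
The last sum is non-negative, which proves the statement.

Taking $a=e_0$ bounds the S-wave from above. Taking $a=e_1,\dots,e_{J-1}$ bounds
it from below, since $\Gamma_L$ and $\gamma_J$ are known:
\begin{equation}
\Gamma_-\le\Gamma_S\le\Gamma_+,\qquad
\Gamma_+=e_0^\dagger\bar\rho\,e_0,\qquad
\Gamma_-=\Gamma_L-\gamma_J-\sum_{j=1}^{J-1}e_j^\dagger\bar\rho\,e_j .
\label{interval}
\end{equation}
The trace of $\bar\rho-\rho$ is the observable $\Delta=\tr\bar\rho-\Gamma$.
Therefore $\Gamma_+-\Gamma_-\le\Delta$, and every entry of $\bar\rho$ differs from
the true one by at most $\Delta$. The formula thus comes with its own error bound.

\subsection{Exact solution at fixed kinematics}
\label{sec:exact}

Let $N_\infty$ be the limit of $N(z)\,{\rm diag}(z^{-J},z^{1-J},z^{1-J})$ for
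$z\to\infty$. We call $M$ \emph{regular} if $N_\infty$ has rank two and $N(z)$ has
rank two for every complex $z$. The non-regular matrices form an algebraic set,
because they are defined by the existence of a common zero of three binary forms,
the $2\times2$ minors. This set is proper, since
\begin{equation}
N(z)=\begin{pmatrix}(z-i)^J&(z+i)^{J-1}&0\\(z+i)^J&0&(z-i)^{J-1}\end{pmatrix}
\label{example}
\end{equation}
is regular. It therefore has measure zero.

\emph{If $\rho=M^\dagger M$ with $M$ regular, then for any $K\ge3J-1$ nodes and
any weights}
\begin{equation}
\bar\rho=\rho,\qquad \Gamma_-=\Gamma_S=\Gamma_+ .
\label{exact}
\end{equation}

For the proof, let $c(z)$ be the cross product of the two rows of $N(z)$. It spans
the kernel of $N(z)$ at every $z$, and its components have degrees at most
$(2J-2,2J-1,2J-1)$. The vectors $\Phi_kc(z_k)$ lie in the kernel of $M$. We first
show that they span it.

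Suppose that a row vector $x$ annihilates all of them. The polynomial
$x\Phi(z)c(z)$ has degree at most $3J-2$ and at least $3J-1$ zeros, so it vanishes
identically. Thus $x\Phi(z)=u(z)N(z)$ for a two-component row $u(z)$. Near every
point $N$ has a holomorphic right inverse, so $u$ is entire. It is bounded at
infinity because $N_\infty$ has rank two. Hence $u$ is constant and $x=uM$. The
annihilator of the vectors $\Phi_kc(z_k)$ is therefore the row space of $M$, and
they span $\ker M$.

Now fix $a$ and choose any solutions $v_k^0$ of $N(z_k)v_k^0=Ma$. The vector
$a-\sum_k\nu_k\Phi_kv_k^0$ lies in $\ker M$, so it equals
$\sum_k\nu_kb_k\Phi_kc(z_k)$ for some numbers $b_k$. The vectors
$v_k=v_k^0+b_kc(z_k)$ are then admissible, and they satisfy
\begin{equation}
M(\Phi_kv_k-a)=0\quad\hbox{for all }k .
\label{saturate}
\end{equation}
The last sum in Eq.~(\ref{key}) vanishes for them. By Eq.~(\ref{var}),
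$a^\dagger\bar\rho\,a=a^\dagger\rho\,a$ for all $a$, which is
Eq.~(\ref{exact}).

For S-, P- and D-waves, five nodes and the inverse of a $7\times7$ matrix thus
give all amplitude bilinears, including those left undetermined in
Ref.~\cite{Dey16}.

\subsection{Discrete ambiguities}
\label{sec:amb}

Regularity is slightly more than uniqueness requires. Assume only that $N(z)$ has
rank two for some $z$. \emph{Then $M^\dagger M$ is the only compatible density
matrix if and only if $N(z)$ has rank two for all non-real $z$.} In that case the
amplitudes are fixed up to the known constant $U(2)$
rotation~\cite{Egede,Dey16}.

Suppose that the rank condition holds, and let $\rho'=M'^\dagger M'$ be
compatible, with any number of rows in $M'$. For real $z$ we have
$|M'\Phi c|^2=c^\dagger Gc=0$. Hence $M'\Phi=UN$ with a rational matrix $U(z)$.
Equality of the two distributions gives $U^\dagger U=1$ at all but finitely many
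real $z$. So $U$ has no pole on the real axis or at infinity, and the rank
condition excludes all other poles. Thus $U$ is a constant isometry and
$\rho'=\rho$.

Conversely, let $u^\dagger N(z_0)=0$ for a unit vector $u$ and a non-real $z_0$.
Define
\begin{equation}
N'(z)=U(z)N(z),\qquad U(z)=1+\frac{z_0-z_0^*}{z-z_0}\,uu^\dagger .
\end{equation}
Then $N'=M'\Phi$ is a polynomial matrix of the allowed degrees. It gives the same
$G$, because $U$ is unitary on the real axis. If it also gave the same $\rho$, we
would have $M'=VM$ with a constant $V$. This would force $U(z)=V$, a
contradiction.

\subsection{Optimality for integrated data}
\label{sec:opt}

In a finite bin $\rho$ generally has rank larger than two and need not be unique.
The freedom in the nodes and weights then recovers the full information on each
rate. \emph{For any sample and any $a$,}
\begin{equation}
\inf_{K,\,z_k,\,\nu_k}a^\dagger\bar\rho\,a
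=\max_{\rho\ {\rm compatible}}a^\dagger\rho\,a .
\label{sharp}
\end{equation}

Sec.~\ref{sec:bound} gives one inequality. For the other we use the matrix
Fej\'er--Riesz theorem: a matrix polynomial that is positive semidefinite on the
real axis equals $Q(z)^\dagger Q(z)$ there, for some complex matrix polynomial
$Q$~\cite{FR}. Let ${\cal C}$ be the compact set of row vectors $x$ with
\begin{equation}
|x\Phi(z)v|^2\le v^\dagger G(z)v\quad\hbox{for all real $z$ and all
$v\in\mathbb C^3$},
\end{equation}
and let $\mu=\max_{x\in\cal C}|xa|$. For the maximizing $x$, the theorem gives
$G-\Phi^Tx^\dagger x\Phi=Q^\dagger Q$. The diagonal entries limit the column
degrees of $Q$ to $(J,J-1,J-1)$, so $Q=M'\Phi$. The matrix
$x^\dagger x+M'^\dagger M'$ is compatible. Hence the right side of
Eq.~(\ref{sharp}) is at least $\mu^2$.

Next, let ${\cal K}$ be the convex hull of all vectors $\Phi(z)v$ with $z$ real and
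$v^\dagger G(z)v\le1$. It is invariant under multiplication by phases, it contains
a neighborhood of the origin, and its polar set is ${\cal C}$. By the bipolar
theorem, $a/\mu'$ lies in the closure of ${\cal K}$ for every $\mu'>\mu$. As the
origin is an interior point, it lies in ${\cal K}$ itself. This means that
$a=\sum_k\nu_k\Phi(z_k)v_k$ for finitely many nodes, with
$v_k^\dagger G_kv_k\le\mu'^2$. Terms with equal nodes can be merged by convexity.
If $K<J+1$, nodes with $v_k=0$ and arbitrarily small weight can be added. By
Eq.~(\ref{var}), the left side of Eq.~(\ref{sharp}) is at most $\mu^2$. This
completes the proof.

With $a=e_0$, the optimized $\Gamma_+$ is the largest S-wave rate that the data
allow, for every $J$. For $J=2$ we have $\Gamma_S=\Gamma_L-\gamma_2-\gamma_1$, so
$a=e_1$ shows that the optimized $\Gamma_-$ is the smallest one. All intermediate
values occur, by convexity. For S-, P- and D-waves no analysis of the binned
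moments can therefore do better without further input. For $J\ge3$ we do not claim
that $\Gamma_-$ is optimal.

\subsection{Finite bins and mass windows}
\label{sec:window}

Eq.~(\ref{key}) also allows one to avoid binning. Let $M_0(\xi)$ be any model of
the amplitudes that is regular throughout a window. For $j<J$, let
$v_k^{(j)}(\xi)$ be the vectors of Sec.~\ref{sec:exact} for $a=e_j$, built from
$M_0$ and assumed bounded in $\xi$. The quantities
\begin{equation}
U_j=\int d^2\xi\,\sum_k\nu_k\,v_k^{(j)}(\xi)^\dagger\,G(z_k;\xi)\,v_k^{(j)}(\xi)
\end{equation}
are linear in the distribution, so they are weighted sums over events. Whatever
the true amplitudes are, Eq.~(\ref{key}) gives $U_j\ge\gamma_j$, and therefore
\begin{equation}
\Gamma_L-\gamma_J-\sum_{j=1}^{J-1}U_j\ \le\ \Gamma_S\ \le\ U_0 .
\label{events}
\end{equation}
By Eq.~(\ref{saturate}), $M_0$ annihilates
$y_{jk}=\Phi_kv_k^{(j)}-e_j$. Hence $My_{jk}=(M-\Lambda M_0)y_{jk}$ for any
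$2\times2$ matrix $\Lambda$. The width of the interval (\ref{events}) thus obeys
\begin{equation}
\sum_{j<J}(U_j-\gamma_j)\le\int d^2\xi\;C(\xi)\,
\min_\Lambda\|M-\Lambda M_0\|^2,\qquad
C=\sum_{j<J}\sum_k\nu_k|y_{jk}|^2 ,
\label{width}
\end{equation}
where $\|\cdot\|$ is the Frobenius norm. An error in the model can widen the
interval, but it cannot invalidate it. The width is measured, and it is of second
order in that error.

In particular, let $M(\xi)$ be Lipschitz continuous and regular at $\xi_0$, and
take $M_0=M(\xi_0)$ in a bin of diameter $h$ around $\xi_0$. The weights are then
constant, and by Eq.~(\ref{var}) the closed formula does at least as well as they
do. Thus
\begin{equation}
(\Gamma_+-\Gamma_-)/\Gamma={\cal O}(h^2).
\end{equation}

\subsection{Waves beyond the truncation}
\label{sec:tail}

Suppose now that waves with $j>J$ carry a fraction $\tau$ of the rate. Each end of
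Eq.~(\ref{events}) has the form $\int d^2\xi\,dz\,\tr(W\hat G)$, with a bounded
Hermitian weight $W$. Let $w$ be the supremum of its operator norm. Split
$\hat N=\hat N_\le+\hat N_>$ into waves with $j\le J$ and $j>J$. The bounds hold
for $\hat N_\le$, which has the same S-wave as $\hat N$. By the Cauchy--Schwarz
inequality, the terms containing $\hat N_>$ shift each end by at most
\begin{equation}
w\,(2\sqrt\tau+\tau)\,\Gamma .
\label{tail}
\end{equation}
With this allowance, Eq.~(\ref{events}) holds for infinitely many waves.

The power $\sqrt\tau$ cannot be improved by any method that uses only the angular
distribution. The replacement $\hat N\to e^{i\alpha z}\hat N$, an instance of the
continuum ambiguity~\cite{BB}, leaves the distribution unchanged. Applied to a
truncated amplitude it gives $\tau\le\alpha^2$. Since
$\int_{-1}^1p_0\,z\,p_1\,dz=1/\sqrt3$, it changes $\Gamma_S$ by
$-(2\alpha/\sqrt3)\,{\rm Im}\,(e_0^\dagger\rho\,e_1)+{\cal O}(\alpha^2)$. For
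$\alpha\to\infty$ it sends $\Gamma_S$ to zero. Some restriction on the high waves
is therefore unavoidable.

\section{Results and Discussions}
\label{sec:res}

We first check that the SM helicity structure does not spoil regularity. In the
factorized large-recoil limit $A^\chi_\perp=-A^\chi_\parallel$~\cite{Charles}. A
constant rotation of the two transverse columns then gives
\begin{equation}
N(z)=\begin{pmatrix}c_LF_0(z)&d_LF_T(z)&0\\
c_R^*\bar F_0(z)&0&d_R^*\bar F_T(z)\end{pmatrix}.
\label{SM}
\end{equation}
Here $F_{0,T}$ are hadronic form factors, the bar conjugates their polynomial
coefficients, and $c_{L,R}$, $d_{L,R}$ are combinations of Wilson coefficients. If
the latter are nonzero, $N$ is regular precisely when $F_T$ has degree $J-1$ and
shares no zero with $F_0$ or $\bar F_T$. For $J=2$, the transverse P- and D-waves
must be nonzero with phases that differ modulo $\pi$, and $F_0$ must not vanish at
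the one complex zero of $F_T$.

Eq.~(\ref{example}) with $J=2$ has the form (\ref{SM}) and can be worked out by
hand. It has
\begin{equation}
\Gamma=\frac{32}{3},\qquad \gamma_0=\frac{16}{9},\qquad
\gamma_1=\frac{16}{3},\qquad\gamma_2=\frac{16}{45},\qquad F_S=\frac16 .
\end{equation}
The projection (\ref{naive}) would give $F_S=12/35$. The linear relation of
Ref.~\cite{Dey16} gives only $F_S\le2/3$. Now take the nodes $0,\pm\sqrt2$ with
weights $\frac34,\frac18,\frac18$, and set
\begin{equation}
u_0=\Big(\frac{10}{9},-\frac{4i}{9},\frac{4i}{9}\Big)^T,\qquad
u_1=\Big(\frac23,\frac{4i}{3},-\frac{4i}{3}\Big)^T .
\end{equation}
For any triple $m(z)$ of degrees $(2,1,1)$ one has
\begin{equation}
\frac34\,m(0)u_0+\frac18\big[m(\sqrt2)+m(-\sqrt2)\big]u_1
=\frac12\int_{-1}^1m_0(z)\,dz .
\end{equation}
So $\sqrt2\,u_0$ and $\sqrt2\,u_1$ are admissible for $e_0$. For $e_1$ we use the
fact that the linear coefficient of $m_0$ is $[m_0(1)-m_0(-1)]/2$.
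Eq.~(\ref{key}) then gives, for \emph{every} sample with S-, P- and D-waves,
\begin{equation}
\Gamma_L-\gamma_2-\frac{G_{00}(1)+G_{00}(-1)}{3}\ \le\ \Gamma_S\ \le\
\frac32\,u_0^\dagger G(0)u_0
+\frac14\,u_1^\dagger\big[G(\sqrt2)+G(-\sqrt2)\big]u_1 .
\end{equation}
In the example $G_{00}(\pm1)=8$ and
$N(0)u_0=N(\pm\sqrt2)u_1=-\frac23(1,1)^T$. Both ends equal $16/9$, so the data fix
$F_S=1/6$.

In the $K^*(892)$ window, one source of higher waves is $B^*$
exchange~\cite{DHJS}. Its propagator $1/[(p_B-p_\pi)^2-m_{B^*}^2]$ is proportional
to $1/(z-z_*)$, where $z_*$ is a known real number outside $[-1,1]$. It contributes
to every partial wave, but it can be included exactly. Let $N$ consist of
arbitrary waves with $j\le J-1$, where $J\ge2$, and of this pole with an arbitrary
residue. Then $(z-z_*)N(z)$ is a general polynomial matrix of degrees
$(J,J-1,J-1)$. Replace $p_J$ and $t_J$ by the normalized parts of $1/(z-z_*)$ that
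are orthogonal to the lower waves. Multiply $\Phi$ by $z-z_*$ and $G$ by
$(z-z_*)^2$. The rows of $\Phi$ are again a basis of the polynomial triples, and
$\gamma_J$ is now fixed by the double pole of $G_{00}$. The derivations of
Secs.~\ref{sec:bound}--\ref{sec:window} apply unchanged. In particular, the case
$J=2$ solves the problem of arbitrary S- and P-waves together with the complete
$B^*$ tower.

We turn to the phase. As in Ref.~\cite{DMW}, assume here that Watson's theorem
holds for the S- and P-waves, with real weak amplitudes. Put
$E(\delta)={\rm diag}(e^{i\delta},e^{-i\delta})$. The S-wave column of $M$ is then
$E(\delta_S)(s_L,s_R)^T$, and the two transverse P-wave columns form
$E(\delta_P)\,t$, where $s_{L,R}$ and the $2\times2$ matrix $t$ are real. Let $T$
be the transverse P-wave block of $\rho$, and let $g$ be the column of its
interferences with the S-wave. With $\delta=\delta_S-\delta_P$ we have $T=t^Tt$ and
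$g=t^TE(\delta)(s_L,s_R)^T$. For invertible $t$ and a nonzero S-wave it follows
that
\begin{equation}
\frac{g^TT^{-1}g}{g^\dagger T^{-1}g}
=\cos2\delta+i\,\frac{s_L^2-s_R^2}{s_L^2+s_R^2}\,\sin2\delta .
\label{phase}
\end{equation}
The left side is known from Eq.~(\ref{exact}) at each mass, whatever the phases of
the higher waves. Its real part gives $\cos2\delta$. If $|s_L|>|s_R|$, as in the SM
away from the charmonium resonances, its imaginary part gives the sign of
$\sin2\delta$. This fixes $\delta$ modulo $\pi$.

The kaon asymmetry of Ref.~\cite{DMW} measures $\cos\delta$ times a product of
amplitudes whose size and sign must be supplied. Both drop out of
Eq.~(\ref{phase}). The formula is an analogue of the Pais--Treiman
method~\cite{PT}. Ratios sensitive to $\delta$ at low recoil were given in
Refs.~\cite{DHJS,DHJ}. Eq.~(\ref{phase}) does not need the universality of the
short-distance coefficients that holds there. Unlike the results of
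Sec.~\ref{sec:main}, it does neglect absorptive parts of the weak amplitudes.

We add a few comments on the use and the limits of these results.
\begin{itemize}
\item The P-wave block of $\rho$ contains the $B\to K^*l^+l^-$ angular
coefficients. Eq.~(\ref{exact}) gives them at each $m_{K\pi}$, free of
contamination from the other waves. The sideband subtraction of Ref.~\cite{DMW}
leaves a residual that depends on the S-wave line shape.

\item For $|q/p|=1$, the untagged $B_s\to K^+K^-l^+l^-$ rate is a sum of two terms
of the form (\ref{dist}), one for each mass eigenstate. The bounds
(\ref{interval}) and their optimality hold for the time-integrated sample. If the
two terms are separated by their lifetimes, Secs.~\ref{sec:exact} and
\ref{sec:amb} apply to each of them.

\item At fixed kinematics the lepton mass can be removed exactly, as shown in the
Appendix. Scalar and tensor operators are not covered.

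\item We have analyzed no data and give no new numerical value of $F_S$. For
measured moments the linear form (\ref{events}) is convenient, since its errors
follow from their covariance matrix. The constants $C$ and $w$ can be large near a
non-regular amplitude, for instance when the highest wave is very small. The
statistical precision therefore has to be assessed for each mass region.
\end{itemize}

\section{Conclusion}
\label{sec:con}

Precision tests in $B\to K\pi l^+l^-$ require a separation of the partial waves.
With D-waves present, no linear combination of angular moments isolates the
S-wave. We have shown that the full angular distribution nevertheless determines
it for generic amplitudes, through the closed formula (\ref{rhobar}), for any
finite number of waves and also in the presence of the $B^*$ pole.

For integrated data the formula gives rigorous bounds. They close quadratically
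with the bin size, and after optimization they cannot be improved for S-, P- and
D-waves. Models such as the chiral form factors of Ref.~\cite{DMW} are then needed
only to choose efficient event weights, and their errors affect the result at
second order, by a measured amount. The mass region above the $K^*(892)$, where
several waves have comparable size, is a natural place to apply the method.

\appendix
\section{Angular coefficients and lepton mass}

With $s=\sin\theta_l$ and $c=\cos\theta_l$, the sum in Eq.~(\ref{dist}) is
\begin{align}
\epsilon^\dagger\hat G\epsilon={}&\hat G_{00}\,s^2
+\tfrac12(\hat G_{\parallel\parallel}+\hat G_{\perp\perp})(1+c^2)
+\tfrac12(\hat G_{\perp\perp}-\hat G_{\parallel\parallel})\,s^2\cos2\phi
+{\rm Im}\,\hat G_{\parallel\perp}\,s^2\sin2\phi\nonumber\\
&+2\,{\rm Re}\,\hat G_{0\parallel}\,sc\cos\phi
-2\,{\rm Im}\,\hat G_{0\perp}\,sc\sin\phi\nonumber\\
&+2\,{\rm Re}\,\hat G_{0\perp}\,s\cos\phi
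-2\,{\rm Im}\,\hat G_{0\parallel}\,s\sin\phi
+2\,{\rm Re}\,\hat G_{\parallel\perp}\,c .
\label{coeff}
\end{align}
The nine angular functions are linearly independent, so $\hat G(z)$ is measurable.
Their coefficients are the usual $I_i$, with the signs of
Ref.~\cite{Altmannshofer}. Moreover $\epsilon^\dagger\epsilon=2$ and
$\int d\Omega_l\,\epsilon\epsilon^\dagger=(8\pi/3)\,\mathbf 1$, which gives
$\Gamma=\tr\rho$.

For massive leptons let $\beta^2=1-4m_l^2/q^2$. In the standard
expressions~\cite{LuWang,Altmannshofer}, the last line of Eq.~(\ref{coeff})
acquires a factor $\beta$ and the other lines a factor $\beta^2$. An isotropic term
$2{\cal E}$ is added, with
\begin{equation}
{\cal E}(z)=\frac{m_l^2}{q^2}\Big(|A_t|^2+\sum_\lambda|A^L_\lambda+A^R_\lambda|^2\Big),
\end{equation}
where $A_t$ is the timelike amplitude. If the three measured coefficients of the
last line are multiplied by $\beta$, the matrix obtained from the data is
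$\beta^2\hat G+{\cal E}\,\mathbf 1$. At fixed kinematics $\hat G$ is positive
semidefinite of rank at most two. Hence ${\cal E}(z)$ is the smallest eigenvalue of
the measured matrix and can be subtracted. Eq.~(\ref{exact}) then gives $\rho$
without an expansion in $m_l$. Here $\Gamma_S$ is still defined as
$e_0^\dagger\rho\,e_0$ and does not include a share of ${\cal E}$.

\end{document}
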